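\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\pa}{{\partial}}
\newcommand{\na}{{\nabla}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\om}{\omega}
\newcommand{\loc}{{\rm loc}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Vc}{\mathcal{V}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\title[2D Euler on singular domains: a short proof]{A short existence proof for the 2D Euler equations on singular domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorems of G\'erard-Varet and Lacave on global weak solutions of the 2D incompressible Euler equations in non-smooth bounded and exterior domains. The vorticity is transported in the whole plane, and the boundary enters only through an orthogonal projection in $L^2$. The domain is never approximated. The argument applies to every open set with compact boundary, and to initial vorticities in $L^1\cap L^p$ for any $p>1$.
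\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note deals with the existence of solutions to the incompressible Euler equations in an open set $\Omega\subset\R^2$:
\begin{equation}\label{Euler}
\left\{
\begin{aligned}
\pa_t u+u\cdot\na u+\na q&=0, && t>0,\ x\in\Omega,\\
\dv u&=0, && t>0,\ x\in\Omega.
\end{aligned}
\right.
\end{equation}
Here $u$ is the velocity and $q$ the pressure. The initial velocity is given, and the fluid does not cross the boundary:
\begin{equation}\label{conditions}
u\vert_{t=0}=u^0,\qquad u\cdot\nu\vert_{\pa\Omega}=0.
\end{equation}
Our sets need not have a normal vector $\nu$, so the last condition will be given a weak meaning below. Global existence rests on the transport of the vorticity
$$\curl u:=\pa_1u_2-\pa_2u_1 .$$

\medskip
For smooth boundaries the theory is classical. Regular solutions were built by Wolibner \cite{wolibner} in bounded domains and by Kikuchi \cite{kikuchi} in exterior ones. Weak solutions are due to Yudovich \cite{yudovich} for bounded vorticity, and to DiPerna and Majda \cite{DM} for vorticity in $L^1\cap L^p(\R^2)$. Early results for non-smooth boundaries concern convex domains (Taylor \cite{taylor}) and the exterior of a smooth arc (Lacave \cite{lacave}).

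\medskip
G\'erard-Varet and Lacave \cite{GVL1} removed all regularity assumptions. Call \emph{obstacle} a connected compact set of positive $H^1$ capacity. They obtained global weak solutions in two situations:
\begin{itemize}
\item[(a)] $\Omega$ is a bounded simply connected domain with finitely many disjoint obstacles removed, $u^0\in L^2(\Omega)$, and $\curl u^0\in L^p(\Omega)$ with $1<p\le\infty$ \cite[Theorem 1]{GVL1};
\item[(b)] $\Omega$ is the complement of one obstacle, $u^0\in L^2_\loc(\overline\Omega)$ tends to zero at infinity, and $\curl u^0\in L^p(\Omega)$ has bounded support, with $2<p\le\infty$ \cite[Theorem 2]{GVL1}.
\end{itemize}
In \cite{GVL2} they extended (b) to finitely many obstacles and to vorticities in $L^1\cap L^p$, $p>1$.

Both papers start from classical solutions in smooth domains $\Omega_n$ converging to $\Omega$, and pass to the limit in their Hodge decompositions. This calls for \v{S}ver\'ak's theorem on $\gamma$-convergence, for capacity estimates and, in the exterior case, for Carath\'eodory's theorem on conformal maps. Bardos, Di Plinio and Temam \cite{BDT} have a simpler argument, also based on smooth approximate domains, but it is restricted to convex sets.

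\emph{Our aim is to prove these existence theorems directly, without approximating the domain and without using any previous existence result for the Euler equations.}

\medskip
We treat (a) and (b) together, under the single assumption
\begin{description}
\item[(H) (compact boundary)] $\Omega$ is open, and either $\Omega$ or $\R^2\setminus\Omega$ is bounded.
\end{description}
The notion of solution is that of \cite{GVL1}. Let $G_c(\Omega)$ be the space of fields $h\in L^2(\Omega)$ with bounded support such that $h=\na q$ for some $q\in H^1_\loc(\Omega)$. We say that $v\in L^2_\loc(\overline\Omega)$ is \emph{tangent} if
\begin{equation}\label{tangent}
\int_\Omega v\cdot h=0\quad\text{for all }h\in G_c(\Omega).
\end{equation}
This encodes both $\dv v=0$ and $v\cdot\nu\vert_{\pa\Omega}=0$. We consider data such that
\begin{equation}\label{data}
u^0\in L^2_\loc(\overline\Omega)\ \text{ is tangent},\qquad \curl u^0\in L^1\cap L^p(\Omega).
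\end{equation}
The momentum equation means that, for all $\varphi\in\Dc([0,\infty)\times\Omega)$ with $\dv\varphi=0$,
\begin{equation}\label{weak}
\int_0^\infty\!\!\int_\Omega\big(u\cdot\pa_t\varphi+(u\otimes u):\na\varphi\big)=-\int_\Omega u^0\cdot\varphi(0,\cdot).
\end{equation}
Writing $B_R$ for the open disk of radius $R$ centered at the origin, we can state the result.

\begin{theorem}\label{main}
Let $\Omega$ satisfy {\rm (H)}, let $p\in(1,\infty]$, and let $u^0$ satisfy \eqref{data}. Then \eqref{Euler}--\eqref{conditions} has a global weak solution: there is $u\in C(\R^+;L^2_\loc(\overline\Omega))$ with $u(0)=u^0$, which is tangent at every time and satisfies \eqref{weak}. Moreover,
\begin{equation}\label{bounds}
\sup_{t\ge0}\|u(t)\|_{L^2(\Omega\cap B_R)}<\infty,\qquad
\sup_{t\ge0}\|\curl u(t)\|_{L^r(\Omega)}\le\|\curl u^0\|_{L^r(\Omega)}
\end{equation}
for all $R>0$ and for $r\in\{1,p\}$.
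\end{theorem}

This contains Theorems 1 and 2 of \cite{GVL1}, as well as the existence theorem of \cite{GVL2}. Indeed, in cases (a) and (b) the initial vorticity is integrable by H\"older's inequality, and in case (a) the first bound in \eqref{bounds} says that $u\in L^\infty(\R^+;L^2(\Omega))$. The tangency condition of \cite{GVL1} is \eqref{tangent} integrated in time. Theorem \ref{main} also allows infinitely many holes, of any capacity, which to our knowledge is new.

\medskip
The idea is easiest to describe for bounded $\Omega$. Let $K$ be the Biot--Savart kernel \emph{of the whole plane}, and let $\PP$ be the Leray projector of $\Omega$. We solve
\begin{equation}\label{system}
\pa_t\om+\dv(\om u)=0\ \text{ in }\R^+\times\R^2,\qquad u=u^0+\PP\big(\mathbf 1_\Omega\,K*(\om-\om^0)\big),
\end{equation}
where $u$ and $\om^0=\curl u^0$ are extended by zero. Convolution with $K$ is compact and $\PP$ is bounded on $L^2$, whatever the boundary. Hence weak convergence of $\om$ gives strong convergence of $u$. The formula involves only the increment $\om-\om^0$, so the circulations are carried by $u^0$ and no harmonic field has to be constructed. Finally, \eqref{system} yields the momentum equation in $\Omega$ whether or not $\om$ vanishes outside $\Omega$. We may therefore mollify the velocity across the boundary and let the approximate vorticity leave the domain.

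\medskip
Several ingredients are borrowed. Freezing the velocity on short time steps, using Ascoli's theorem in a weak topology and truncating the initial vorticity is the scheme of Crippa and Stefani \cite{CS}. They work in regular domains, under pointwise bounds on the Biot--Savart kernel of $\Omega$ which fail near a reentrant corner. Mollification of the transporting field goes back to Leray \cite{leray}. The Leray projector is used in \cite{BLM} to compare the velocity in a perforated domain with the whole-plane field. A transport equation on $\R^2$ was derived for the flow around an arc in \cite{lacave,GVL1}, and our identity \eqref{key} is modelled on the weak circulations of \cite{GVL1}. What we add is the observation that \eqref{system} can be solved, and gives a solution of the Euler equations, with no information on $\pa\Omega$.

We only address existence. The continuity with respect to the domain, which the proofs in \cite{GVL1,GVL2} also provide, is not considered here. For uniqueness in singular domains, see \cite{LZ,HZ,AN}.

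Section \ref{sec:bounded} treats bounded vorticities, and Section \ref{sec:Lp} the general case. Section \ref{sec:remarks} comments on the solutions obtained. Three standard facts on divergence-free fields are recalled, with proofs, in Appendix \ref{app}.

\medskip
\emph{N.B.} From now on, $u^0$, $\om^0:=\curl u^0$ and all test functions on $\Omega$ are extended by zero to $\R^2$. The curl is taken in $\Omega$, before the extension. Space integrals and norms are over $\R^2$ unless otherwise indicated. We write $x^\perp=(-x_2,x_1)$, $\na^\perp=(-\pa_2,\pa_1)$, and $p'\in[1,\infty)$ for the conjugate exponent of $p$.

\section{The case of bounded vorticity}\label{sec:bounded}

We fix $\Omega$, $p$ and $u^0$ as in Theorem \ref{main}. In this section we construct solutions issued from bounded vorticities. This settles the case $p=\infty$, and the estimates will also serve for finite $p$. There are three steps:
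\begin{itemize}
\item we attach a tangent velocity to each vorticity defined on the plane (paragraph \ref{sub:velocity});
\item we transport the vorticity by a regularized velocity, frozen on short time intervals (paragraph \ref{sub:approx});
\item we pass to the limit and recover the momentum equation (paragraph \ref{sub:limit}).
\end{itemize}

All vorticities will belong to
$$X:=\big\{f\in L^1\cap L^p(\R^2):\ \|f\|_{L^1}\le\|\om^0\|_{L^1},\ \|f\|_{L^p}\le\|\om^0\|_{L^p}\big\},$$
equipped with the weak-$*$ topology of $L^p=(L^{p'})^*$. This set is bounded and weak-$*$ closed, and $\Dc(\R^2)$ is dense in the separable space $L^{p'}$. Thus \emph{$X$ is a compact metrizable space}, and convergence in $X$ is convergence in the sense of distributions. All velocities will belong to
$$E:=\big\{v\in L^2_\loc(\R^2;\R^2):\ \dv v=0\text{ in }\R^2\big\},$$
equipped with the strong topology of $L^2_\loc$. A tangent field extended by zero lies in $E$: take $h=\na q\vert_\Omega$ with $q\in\Dc(\R^2)$ in \eqref{tangent}.

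\subsection{Reconstruction of the velocity}\label{sub:velocity}\

Let $K(x):=x^\perp/(2\pi|x|^2)=\frac1{2\pi}\na^\perp\ln|x|$, so that $\dv(K*f)=0$ and $\curl(K*f)=f$ in $\R^2$ for $f\in X$. The following classical property is our only source of strong convergence.

\begin{lemma}\label{lem:BS}
The map $f\mapsto K*f$ is continuous from $X$ to $E$.
\end{lemma}

\begin{proof}
The set $X$ is bounded in $L^s$ for $s:=\min(p,2)$. Define $r\in[1,2)$ by $1/r+1/s=3/2$, and note that $K\in L^r_\loc$. For $\eps\in(0,1)$, split $K=K_1+K_2+K_3$ according to the regions $|x|<\eps$, $\eps\le|x|\le1/\eps$ and $|x|>1/\eps$. By Young's inequality,
$$\|K_1*f\|_{L^2}\le\|K\|_{L^r(B_\eps)}\|f\|_{L^s},\qquad\|K_3*f\|_{L^\infty}\le\eps\|f\|_{L^1}.$$
Both bounds tend to zero with $\eps$, uniformly on $X$. On the other hand $K_2\in L^{p'}\cap L^\infty$. So if $f_n\to f$ in $X$, then $K_2*f_n\to K_2*f$ pointwise and boundedly, hence in $L^2_\loc$.
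\end{proof}

Since $K*f$ need not be square integrable, we cut it off before projecting it. For $R>0$, fix $\chi_R\in\Dc(B_{R+1})$ equal to $1$ on $B_R$. Any $v\in E$ can be written $v=\na^\perp\psi$ for a unique $\psi\in H^1_\loc(\R^2)$ with zero mean on $B_{R+1}$ (Proposition \ref{prop:app}(1)). We set
$$T_Rv:=\na^\perp(\chi_R\psi).$$
This field is divergence free, compactly supported, and equal to $v$ on $B_R$. By the Poincar\'e--Wirtinger inequality in the disk $B_{R+1}$, the linear map $T_R:E\to L^2(\R^2)$ is continuous.

Let $\Vc$ be the space of divergence-free fields in $\Dc(\Omega)$, let $\Hc$ be its closure in $L^2(\R^2)$, and let $\PP$ be the orthogonal projection of $L^2(\R^2)$ onto $\Hc$. By (H), we can fix $R_0$ such that $B_{R_0}$ contains $\Omega$ or $\R^2\setminus\Omega$. For $f\in X$ we define
\begin{equation}\label{defU}
U[f]:=u^0+\PP\,T_{R_0}v+\mathbf 1_\Omega\,(v-T_{R_0}v),\qquad\text{where }v:=K*(f-\om^0).
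\end{equation}
For bounded $\Omega$ the last term vanishes, and this is the velocity in \eqref{system}.

\begin{proposition}\label{prop:U}
The map $U$ is continuous from $X$ to $E$, and $U[\om^0]=u^0$. For all $f\in X$, the field $U[f]$ is tangent, vanishes outside $\Omega$, and satisfies
\begin{equation}\label{key}
\int U[f]\cdot\na^\perp\zeta+\int f\zeta=\int u^0\cdot\na^\perp\zeta+\int\om^0\zeta
\end{equation}
for all $\zeta\in\Dc(\R^2)$ with $\supp\na\zeta\subset\Omega$. In particular, $\curl U[f]=f$ in $\Omega$.
\end{proposition}

\begin{proof}
Clearly $U[\om^0]=u^0$, and $U[f]=0$ outside $\Omega$. Continuity into $L^2_\loc$ follows from Lemma \ref{lem:BS} and from the continuity of $T_{R_0}$ and $\PP$.

We check tangency, which also gives $U[f]\in E$. Elements of $\Vc$ satisfy \eqref{tangent} by integration by parts, so elements of $\Hc$ do by density. This leaves the last term of \eqref{defU}, in the case $\R^2\setminus B_{R_0}\subset\Omega$. It equals $\na^\perp\eta$, where $\eta:=(1-\chi_{R_0})\psi$ is supported in $\R^2\setminus B_{R_0}$. Let $h\in G_c(\Omega)$ vanish outside $B_R$. The function $\chi_R\eta\in H^1$ has compact support in $\Omega$, so $\na^\perp(\chi_R\eta)\in\Hc$ by mollification. Hence
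$$\int_\Omega\na^\perp\eta\cdot h=\int_\Omega\na^\perp(\chi_R\eta)\cdot h=0.$$

For $\zeta$ as in the statement, $\varphi:=\na^\perp\zeta$ belongs to $\Vc$. Thus $\PP\varphi=\varphi=\mathbf 1_\Omega\varphi$, and
$$\int(U[f]-u^0)\cdot\varphi=\int T_{R_0}v\cdot\varphi+\int(v-T_{R_0}v)\cdot\varphi=\int v\cdot\na^\perp\zeta=-\int(f-\om^0)\zeta .$$
This is \eqref{key}. For $\zeta\in\Dc(\Omega)$ the right-hand side of \eqref{key} is zero, which gives the last claim.
\end{proof}

As $X$ is compact, $U(X)$ is bounded in $L^2(B_R)$ for every $R$. No other estimate on the velocity will be needed.

\subsection{Approximate solutions}\label{sub:approx}\

For $n\ge1$ and $v\in E$, let $J_nv:=\rho_n*T_nv$, where $\rho_n$ is a standard mollifier supported in $B_{1/n}$. The field $J_nv$ is smooth, divergence free and compactly supported. It equals $\rho_n*v$ on $B_R$ as soon as $n\ge R+1$. Therefore
\begin{equation}\label{Jconv}
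v_n\to v\ \text{ in }E\quad\Longrightarrow\quad J_nv_n\to v\ \text{ in }E.
\end{equation}
For the same reason, and by continuity of $T_n$ for the finitely many $n<R+1$,
\begin{equation}\label{Jbound}
M_R:=\sup_{n\ge1}\ \sup_{f\in X}\ \|J_nU[f]\|_{L^2(B_R)}<\infty.
\end{equation}

Let $g\in X\cap L^\infty$. We define a flow $\Phi^n_t$ on $\R^2$, a vorticity $\om_n$ and a velocity $v_n$ by
\begin{equation}\label{scheme}
\begin{gathered}
\pa_t\Phi^n_t=v_n(t,\Phi^n_t),\qquad\Phi^n_0={\rm Id},\\
\om_n(t):=g\circ(\Phi^n_t)^{-1},\qquad v_n(t):=J_nU\big[\om_n(\lfloor nt\rfloor/n)\big].
\end{gathered}
\end{equation}
This is an explicit recursion. Once $\om_n(j/n)\in X$ is known, $v_n$ is a given time-independent, divergence-free field in $\Dc(\R^2)$ for $j/n\le t<(j+1)/n$. Its flow extends $\Phi^n_t$ up to time $(j+1)/n$ by measure-preserving diffeomorphisms. So $\om_n(t)$ has the same Lebesgue norms as $g$, and stays in $X$.

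For $\zeta\in\Dc([0,\infty)\times\R^2)$, we integrate $g(x)\,\frac{d}{dt}\zeta(t,\Phi^n_t(x))$ in $t$ and $x$, and change variables. This gives
\begin{equation}\label{transportn}
\int_0^\infty\!\!\int\om_n\,(\pa_t\zeta+v_n\cdot\na\zeta)=-\int g\,\zeta(0,\cdot).
\end{equation}

\begin{lemma}\label{lem:compact}
There is a compact subset $\Fc$ of $C(\R^+;X)$, for locally uniform convergence, which contains $\om_n$ for all $n\ge1$ and all $g\in X\cap L^\infty$.
\end{lemma}

\begin{proof}
Let $\zeta\in\Dc(B_R)$, $0\le s\le t$, and $\delta:=\zeta\circ\Phi^n_t-\zeta\circ\Phi^n_s$. Then $\|\delta\|_{L^\infty}\le2\|\zeta\|_{L^\infty}$. As the flow preserves the measure, we also have
$$\|\delta\|_{L^1}\le\int_s^t\|v_n(\tau)\cdot\na\zeta\|_{L^1}\,d\tau\le M_R\|\na\zeta\|_{L^2}\,(t-s).$$
Interpolating between these two bounds, we get
$$\Big|\int\big(\om_n(t)-\om_n(s)\big)\zeta\Big|=\Big|\int g\,\delta\Big|\le\|\om^0\|_{L^p}\|\delta\|_{L^{p'}}\le C_\zeta\,(t-s)^{1/p'},$$
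with $C_\zeta$ independent of $n$ and $g$. The functionals $f\mapsto\int f\zeta$ define the topology of the compact space $X$. The family is thus equicontinuous, and its closure $\Fc$ is compact by Ascoli's theorem.
\end{proof}

\subsection{Passage to the limit}\label{sub:limit}\

\begin{proposition}\label{prop:exist}
For all $g\in X\cap L^\infty$, there is $\om\in\Fc$ with $\om(0)=g$ such that $u(t):=U[\om(t)]$ satisfies \eqref{weak} with initial velocity $U[g]$.
\end{proposition}

\begin{proof}
\emph{a) The transport equation in the plane.} By Lemma \ref{lem:compact}, a subsequence of $(\om_n)$ converges to some $\om\in\Fc$, with $\om(0)=g$. Fix $t\ge0$. Both $\om_n(t)$ and $\om_n(\lfloor nt\rfloor/n)$ tend to $\om(t)$ in $X$. By Proposition \ref{prop:U} and \eqref{Jconv}, $v_n(t)\to u(t)$ strongly in $L^2(B_R)$ for all $R$. Since $|\om_n|\le\|g\|_{L^\infty}$, the function $\om(t)$ is bounded and $\om_n(t)\rightharpoonup\om(t)$ weakly in $L^2(B_R)$. So the space integral on the left of \eqref{transportn} converges for each $t$. It is uniformly bounded by \eqref{Jbound}, and dominated convergence yields
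\begin{equation}\label{transport}
\int_0^\infty\!\!\int\om\,(\pa_t\zeta+u\cdot\na\zeta)=-\int g\,\zeta(0,\cdot)\quad\text{for all }\zeta\in\Dc([0,\infty)\times\R^2).
\end{equation}

\emph{b) The momentum equation in $\Omega$.} Let $\varphi\in\Dc([0,\infty)\times\Omega)$ be divergence free. By Proposition \ref{prop:app}(2), $\varphi=\na^\perp\zeta$ with $\zeta\in\Dc([0,\infty)\times\R^2)$. The function $\zeta$ need not vanish on the holes of $\Omega$, but its gradient is supported in $\Omega$. We can thus apply \eqref{key} to $\pa_t\zeta(t,\cdot)$, once with $f=\om(t)$ and once with $f=g$:
$$\int u(t)\cdot\pa_t\varphi+\int\om(t)\,\pa_t\zeta=\int U[g]\cdot\pa_t\varphi+\int g\,\pa_t\zeta .$$
We integrate in time and use \eqref{transport}:
$$\int_0^\infty\!\!\int u\cdot\pa_t\varphi+\int U[g]\cdot\varphi(0,\cdot)=-\int_0^\infty\!\!\int\om\,\pa_t\zeta-\int g\,\zeta(0,\cdot)=\int_0^\infty\!\!\int\om\,u\cdot\na\zeta .$$
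Now $u\cdot\na\zeta=u^\perp\cdot\varphi$ is compactly supported in $\Omega$, where $\curl u(t)=\om(t)$ is bounded. By Proposition \ref{prop:app}(3), the right-hand side equals $-\int_0^\infty\!\int_\Omega(u\otimes u):\na\varphi$, as required.
\end{proof}

For $p=\infty$, Theorem \ref{main} follows from Propositions \ref{prop:U} and \ref{prop:exist}, with $g=\om^0$.

\section{Theorem \ref{main} for all $p>1$}\label{sec:Lp}

The compact set $\Fc$ does not depend on $\|g\|_{L^\infty}$, so no further estimate is needed. The truncations $g^k:=\om^0\,\mathbf 1_{\{|\om^0|\le k\}}$ belong to $X\cap L^\infty$ and converge to $\om^0$ in $X$. Let $\om^k\in\Fc$ and $u^k=U[\om^k]$ be given by Proposition \ref{prop:exist} with $g=g^k$. A subsequence of $(\om^k)$ converges to some $\om\in\Fc$, with $\om(0)=\om^0$. We set
$$u(t):=U[\om(t)].$$
By Proposition \ref{prop:U}, $u$ is continuous with values in $L^2_\loc$, it is tangent at all times, and $u(0)=u^0$. The bounds \eqref{bounds} hold because $u(t)\in U(X)$, and because $\curl u(t)=\om(t)$ in $\Omega$ with $\om(t)\in X$.

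Finally, for all $t\ge0$ and $R>0$, the continuity of $U$ gives $u^k(t)\to u(t)$ strongly in $L^2(B_R)$, with a bound independent of $k$ and $t$. In particular $U[g^k]\to u^0$. By dominated convergence, the momentum equation for $u^k$ passes to the limit, and $u$ satisfies \eqref{weak}. This proves Theorem \ref{main}. \qed

\section{Final remarks}\label{sec:remarks}

\subsection{Behavior at infinity}\

Theorem \ref{main} assumes no decay of $u^0$. In case (b), the decay of the data is preserved. Indeed, let $v(t):=K*(\om(t)-\om^0)$. As $\om(t)-\om^0\in L^1\cap L^p$ with $p>2$, this field tends to zero at infinity. Outside $\overline{B_{R_0+1}}$, formula \eqref{defU} reads
$$u(t)-u^0-v(t)=\PP\,T_{R_0}v(t).$$
In that region the left-hand side is divergence free and curl free, hence harmonic, and the right-hand side is square integrable. By the mean value property, both tend to zero at infinity, and so does $u(t)$.

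\subsection{Point obstacles}\

Holes of zero capacity are allowed by (H). This does not conflict with the small obstacle limit of \cite{ILL}, in which a nonzero circulation around a vanishing hole leaves a term proportional to $x^\perp/|x|^2$. Such a field is not locally square integrable, and is excluded by \eqref{data}. Positive capacity is needed to \emph{prescribe} a nonzero circulation around a hole within $L^2_\loc$. It is not needed to solve the equations once $u^0$ is given.

\appendix
\section{Divergence-free fields in the plane}\label{app}

\begin{proposition}\label{prop:app}\
\begin{enumerate}
\item Every $v\in E$ equals $\na^\perp\psi$ for some $\psi\in H^1_\loc(\R^2)$, unique up to a constant.
\item Every divergence-free field $\varphi\in\Dc([0,\infty)\times\R^2)$ equals $\na^\perp\zeta$ for some $\zeta\in\Dc([0,\infty)\times\R^2)$.
\item Let $w\in L^2_\loc(\Omega)$ satisfy $\dv w=0$ and $\curl w\in L^2_\loc(\Omega)$. Then, for all $\varphi\in\Vc$,
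$$\int_\Omega(w\otimes w):\na\varphi=-\int_\Omega(\curl w)\,w^\perp\cdot\varphi .$$
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For smooth $v$ this is the Poincar\'e lemma. In general, write $\rho_n*v=\na^\perp\psi_n$ with $\int_{B_1}\psi_n=0$. The sequence $(\psi_n)$ converges in $H^1_\loc$ by the Poincar\'e--Wirtinger inequality on disks. Uniqueness is clear.

(2) Let $\varphi$ be supported in $[0,T]\times B_R$, and set $\zeta(t,x):=\int_{-\infty}^{x_1}\varphi_2(t,s,x_2)\,ds$. This function is smooth and vanishes for $t>T$. Since $\dv\varphi=0$, we have $\na^\perp\zeta=\varphi$. So $\zeta(t,\cdot)$ is constant on the connected set $\R^2\setminus\overline{B_R}$. The constant is zero, because $\zeta=0$ for $x_1<-R$.

(3) For smooth $w$, the formula follows from $\dv(w\otimes w)=\frac12\na|w|^2+(\curl w)\,w^\perp$ and from $\dv\varphi=0$. In general we apply it to $\rho_n*w$. On the support of $\varphi$, this field and its curl converge in $L^2$ to $w$ and $\curl w$.
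\end{proof}

\end{document}
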